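# One-bubble stability for the critical Sobolev equation by bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciraolo, Figalli and Maggi proved that a positive almost-solution of $-\Delta u=u^{(n+2)/(n-2)}$ with less energy than two bubbles is close to one bubble, with a sharp linear estimate. Their proof and its later variants rest on Struwe's global compactness theorem or on a profile decomposition. We replace this input by an inequality with a three-line proof, obtained by choosing the centre and scale of the bubble to be medians. The theorem then follows in half a page from the classification of exact solutions. We also give a direct ending that uses neither the classification nor compactness, and yields a computable constant.

## 1. Introduction

Let $n\ge3$, $q=\frac{2n}{n-2}$ and $p=q-1$. Let $\dot H^1$ be the completion of $C_c^\infty(\mathbb R^n)$ in the norm $\|\nabla u\|_2$, and let $\dot H^{-1}$ be its dual. Let $S$ be the best constant in the Sobolev inequality $S\|u\|_q\le\|\nabla u\|_2$. The *bubbles* are
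$$
U(x)=\frac{(n(n-2))^{(n-2)/4}}{(1+|x|^2)^{(n-2)/2}},\qquad U_{z,\lambda}(x)=\lambda^{(n-2)/2}\,U(\lambda(x-z)).
$$
They solve $-\Delta U=U^p$. By Aubin [2] and Talenti [18] they attain $S$, so $\int|\nabla U|^2=\int U^q=S^n$.

**Theorem A** (Ciraolo–Figalli–Maggi [7, Theorem 1.1]). *Let $u\in C^\infty(\mathbb R^n)\cap\dot H^1$ be positive, with $\int u^q=\int|\nabla u|^2\le\frac32S^n$. Then there are $z\in\mathbb R^n$ and $\lambda>0$ such that*
$$
\|\nabla(u-U_{z,\lambda})\|_2\le C(n)\,\|\Delta u+u^p\|_{2n/(n+2)}.
$$

In the notation of [7], the equality of the two integrals is $K_0(u)=1$, and the norm on the right is their deficit. We prove the following stronger statement.

**Theorem 1.** *Let $0<\varepsilon<1$, and let $u\in\dot H^1$ be nonnegative with $\varepsilon S^n\le\int u^q\le(2-\varepsilon)S^n$. With respect to the measure $u^q\,dx$, let $z_j$ be a median of $x_j$ for $1\le j\le n$, and let $1/\lambda$ be a median of $|x-z|$. Then*
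$$
\|\nabla(u-U_{z,\lambda})\|_2\le C(n,\varepsilon)\,\|\Delta u+u^p\|_{\dot H^{-1}}.
$$

The choice of $z$ and $\lambda$ means that each hyperplane $\{x_j=z_j\}$ and the sphere $\{|x-z|=1/\lambda\}$ bisect $u^q\,dx$. Such $z$ and $\lambda$ exist by the intermediate value theorem.

Theorem A follows by taking $\varepsilon=\frac12$. Indeed, under its hypotheses the Sobolev inequality gives $\int u^q\ge S^n$, and by duality $\|f\|_{\dot H^{-1}}\le S^{-1}\|f\|_{2n/(n+2)}$.

### Previous proofs

The proof in [7] first applies Struwe's theorem [17], which for positive functions includes the classification of exact solutions, to place $u$ near a bubble. It then minimizes the distance to the multiples of bubbles and applies the Bianchi–Egnell spectral gap [4] to the remainder. A last step estimates the multiple.

Figalli and Glaudo [11] and Deng, Sun and Wei [10] obtained the sharp $\dot H^{-1}$ estimates for any number of bubbles. De Nitti and König [9] treated the fractional equation, with explicit constants in the limit of vanishing deficit. Chen, Lu and Tang [6] recently gave a proof by duality with the Hardy–Littlewood–Sobolev inequality. All these works reach the neighbourhood of the bubbles through a Struwe-type decomposition.

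Ciraolo and Gatti [8], and Antonini, Ciraolo and Gatti [1], use Obata-type integral identities, in an approach that also covers quasilinear equations. They too start from a Struwe-type theorem. Their exponent is not sharp, and their constant depends on an $L^\infty$ bound for the curvature.

### What is new

The $\dot H^{-1}$ norm and the range of energies in Theorem 1 are known. The contribution is the proof, together with the explicit choice of the bubble.

The medians do two jobs. They exclude concentration (Lemma 2), which replaces Struwe's theorem. They also eliminate the kernel of the linearized equation, which replaces the minimization over bubbles. No multiple of the bubble has to be estimated.

**Sections 2 and 3 form the short proof.** It uses the sharp Sobolev inequality, Rellich's theorem, the first spherical harmonics and the classification of exact solutions. It needs no profile decomposition, concentration-compactness principle or Brezis–Lieb lemma.

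**Section 4 can be read instead of Section 3.** It shows that the classification need not be quoted either. It uses only the sharp Sobolev inequality and calculus on the sphere, and all its constants can be computed. I know of no earlier proof of Theorem A that gives a computable constant.

Several ideas are borrowed. Balancing a measure by a conformal map goes back to Hersch [13]. That balancing gains a factor $2^{-2/n}$ in the Sobolev inequality is due to Aubin [3], and Chang and Yang [5] used this for prescribed scalar curvature. Lemma 2 is a variant of Aubin's idea, with medians in place of the centre of mass. The summation identity in its proof is the standard IMS localization formula; compare Frank and Lieb [12]. Section 4 combines De Giorgi–Stampacchia truncation [16] with Obata's identity [15].

## 2. The bisection inequality

### Passing to the sphere

Theorem 1 is invariant under translations and under the dilations $u\mapsto\mu^{(n-2)/2}u(\mu\,\cdot)$. We may therefore assume $z=0$ and $\lambda=1$.

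From now on, unmarked integrals and $L^s$ norms refer to the uniform *probability* measure on $\mathbb S^n\subset\mathbb R^{n+1}$. Put
$$
\alpha=\frac4{n(n-2)},\qquad L=1-\alpha\Delta_{\mathbb S^n},\qquad
\langle\varphi,\psi\rangle=\int(\alpha\nabla\varphi\cdot\nabla\psi+\varphi\psi),\qquad\|\varphi\|^2=\langle\varphi,\varphi\rangle .
$$
Note that $\alpha n=p-1$.

Let $\omega(x)=(2x,|x|^2-1)/(1+|x|^2)$ be the inverse stereographic projection. The standard map $\varphi\mapsto\tilde\varphi=U\cdot(\varphi\circ\omega)$ is an isomorphism from $H^1(\mathbb S^n)$ onto $\dot H^1$, with
$$
\int_{\mathbb R^n}|\nabla\tilde\varphi|^2=S^n\|\varphi\|^2,\qquad\int_{\mathbb R^n}|\tilde\varphi|^q=S^n\int|\varphi|^q .
$$
The bubble $U$ corresponds to the constant $1$, and the Sobolev inequality becomes
$$
\|\varphi\|_q\le\|\varphi\|.
$$

Write $u=\tilde v$. The coordinate hyperplanes and the unit sphere of $\mathbb R^n$ correspond to the $n+1$ equators $\{\omega_j=0\}$. Hence
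$$
v\ge0,\qquad\varepsilon\le\int v^q\le2-\varepsilon,\qquad\int\operatorname{sgn}(\omega_j)\,v^q=0\quad(1\le j\le n+1).\tag{1}
$$
Call $v\in H^1(\mathbb S^n)$ *balanced* if it satisfies (1), and define
$$
\delta(v)=\sup_{\|\varphi\|\le1}\Big|\langle v,\varphi\rangle-\int v^p\varphi\Big|.
$$
Then $\|\Delta u+u^p\|_{\dot H^{-1}}=S^{n/2}\delta(v)$, so Theorem 1 is the assertion that
$$
\|v-1\|\le C(n,\varepsilon)\,\delta(v)\qquad\text{for every balanced }v.\tag{2}
$$
Testing with $v$ gives $\|v\|^2\le2+\delta(v)\|v\|$, and therefore
$$
\|v-1\|\le3+\delta(v).\tag{3}
$$

### The key lemma

**Lemma 2.** *Let $\theta=(1-\varepsilon/2)^{2/n}<1$. If $v$ is balanced, then for all $\varphi\in H^1(\mathbb S^n)$,*
$$
\int v^{p-1}\varphi^2\le\theta\Big(\|\varphi\|^2+(p-1)\int\varphi^2\Big).
$$

*Proof.* Let $\eta$ run over the $2n+2$ functions $\max(\pm\omega_j,0)$. Almost everywhere, $\sum\eta^2=1$, $\sum\eta\nabla\eta=0$ and $\sum|\nabla\eta|^2=n$. Each $\eta$ is supported in a hemisphere on which $v^q$ has integral at most $1-\varepsilon/2$. Since $(p-1)\frac n2=q$, the Hölder and Sobolev inequalities give
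$$
\int v^{p-1}\varphi^2=\sum_\eta\int v^{p-1}(\eta\varphi)^2\le\theta\sum_\eta\|\eta\varphi\|^2=\theta\Big(\|\varphi\|^2+\alpha n\int\varphi^2\Big).\qquad\blacksquare
$$

## 3. Proof of Theorem 1

We use the classical description of exact solutions, due to Obata [15], with regularity by Trudinger [19] (see also [14]):

> Every nonzero, nonnegative weak solution $v\in H^1(\mathbb S^n)$ of $Lv=v^p$ has the form $\big(\sqrt{1+|b|^2}+b\cdot\omega\big)^{-(n-2)/2}$ with $b\in\mathbb R^{n+1}$.

If $b_j\ne0$, this function is strictly smaller at each point of $\{b_j\omega_j>0\}$ than at the mirror image of that point in $\{\omega_j=0\}$. So the only balanced solution is $v=1$.

Suppose that (2) fails. Then there are balanced $v_k$ with $t_k:=\|v_k-1\|>k\,\delta(v_k)$. By (3), $\delta(v_k)\to0$ and $(v_k)$ is bounded in $H^1$.

**Step 1: $t_k\to0$ along a subsequence.** By Rellich's theorem we may assume that $v_k\to v$ weakly in $H^1$ and strongly in $L^2$ and $L^p$. Then $Lv=v^p$ weakly. Testing with $\varphi_k=v_k-v$ gives
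$$
\|\varphi_k\|^2=\langle v_k,\varphi_k\rangle+o(1)=\int v_k^{p-1}\varphi_k^2+\int v\,v_k^{p-1}\varphi_k+o(1).
$$
The functions $v_k^{p-1}\varphi_k$ tend to $0$ in $L^1$ and are bounded in $L^{q/p}=(L^q)'$. They therefore tend to $0$ weakly in $L^{q/p}$, and the last integral is $o(1)$. Lemma 2 now gives
$$
\|\varphi_k\|^2\le\theta\|\varphi_k\|^2+o(1).
$$
Thus $v_k\to v$ strongly. So $v$ is a balanced solution, that is, $v=1$.

**Step 2: linearization.** We may assume that $r_k=(v_k-1)/t_k$ converges to some $r$, weakly in $H^1$ and strongly in $L^2$. For $s\in\{p,q\}$ and every $\tau>0$,
$$
|y^s-1-s(y-1)|\le\tau|y-1|+C_\tau|y-1|^s\qquad(y\ge0).
$$
Since $\|v_k-1\|_q\le t_k\to0$, it follows that
$$
\frac{v_k^s-1}{t_k}-s\,r_k\to0\quad\text{in }L^{q/s}.\tag{4}
$$
We have $\langle1,\varphi\rangle=\int\varphi$ and $\delta(v_k)/t_k\to0$. So (4) with $s=p$ gives
$$
\langle r_k,\varphi\rangle=p\int r_k\varphi+o(1)\qquad\text{uniformly for }\|\varphi\|\le1.
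$$
Taking $\varphi=r_k$ gives $p\int r^2=1$, so $r\neq0$. Keeping $\varphi$ fixed gives $Lr=pr$, that is, $-\Delta r=nr$. Hence $r=b\cdot\omega$ for some $b\in\mathbb R^{n+1}$. But (1) and (4) with $s=q$ give
$$
0=\int\operatorname{sgn}(\omega_j)\,r=b_j\int|\omega_j|\qquad\text{for every }j.
$$
So $r=0$, a contradiction. This proves (2), and with it Theorems 1 and A. $\blacksquare$

## 4. A direct ending, without classification or compactness

We now derive (2) from Lemma 2 without using Section 3. We need three textbook facts about $\mathbb S^n$.

* The operator $L^{-1}$ has kernel $\gamma_n|\omega-\xi|^{2-n}$ with $\gamma_n>0$. This is the Newtonian kernel under stereographic projection.
* For smooth $w$, $\operatorname{div}\nabla^2w=\nabla\Delta w+(n-1)\nabla w$.
* On the orthogonal complement of the affine functions $a+b\cdot\omega$, the eigenvalues of $-\Delta$ are at least $2(n+1)$.

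Below, $c$ and $C$ are positive constants that can be computed from $n$ and $\varepsilon$. Let $v$ be balanced and fix any $\delta>\delta(v)$. It suffices to prove $\|v-1\|\le C\delta$. By (3), we may assume that $\delta$ is small in terms of $n$ and $\varepsilon$.

### Step 1: $v$ is bounded up to an error $O(\delta)$

Put $\varphi_t=(v-t)_+$ and $\kappa=\sqrt\theta$. We claim that
$$
\|\varphi_M\|\le\frac{2\delta}{1-\kappa}\qquad\text{for some }M=M(n,\varepsilon).\tag{5}
$$
Let $I(t)=\int\varphi_t$, and let $m(t)$ be the measure of $\{v>t\}$. Then $I$ is Lipschitz, and $I'=-m$ almost everywhere.

Since $\kappa<1$, the function $y^p+(p-1)(y-1)-\kappa^{-1}y^{p-1}(y-1)$ is bounded above on $[1,\infty)$. Substituting $y=v/t$ with $t\ge1$ gives
$$
v^p\le\kappa^{-1}v^{p-1}\varphi_t-(p-1)\varphi_t+Ct^p\qquad\text{on }\{v>t\}.
$$
Multiply by $\varphi_t$, integrate, and apply Lemma 2. This yields
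$$
\|\varphi_t\|^2\le\langle v,\varphi_t\rangle\le\int v^p\varphi_t+\delta\|\varphi_t\|\le\kappa\|\varphi_t\|^2+Ct^pI(t)+\delta\|\varphi_t\|.
$$

Suppose that the inequality in (5) fails for some $M>2$. Since $\|\varphi_t\|$ is nonincreasing in $t$, the last term can be absorbed for all $t\in[1,M]$. For these $t$ we get $0<\|\varphi_t\|^2\le Ct^pI(t)$. By the Hölder and Sobolev inequalities,
$$
I^2\le m^{\frac{n+2}n}\|\varphi_t\|^2\le C\,t^p\,m^{\frac{n+2}n}\,I .
$$
As $I'=-m$, this says that
$$
-\big(I^{\frac2{n+2}}\big)'\ge c\,t^{-\frac n{n-2}}\qquad\text{a.e. on }[1,M].
$$
Integrating over $[t,2t]$ gives $I(t)\ge c\,t^{-p}$ for $1\le t\le M/2$. Hence
$$
2\ge\int v^q=pq\int_0^\infty t^{p-1}I(t)\,dt\ge c\log(M/2).
$$
Here $c$ does not depend on $M$, so (5) holds with $M=2e^{3/c}$.

### Step 2: smoothing

Approximating $\min(v,M)$ and using (5), choose a smooth $h$ with $0<h\le M$ and $\|v-h\|_q\le C\delta$. Define the smooth function
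$$
V=L^{-1}(h^p).
$$
Since $\delta$ is small, $\int h^p\ge M^{-1}\int h^q\ge c$. The kernel of $L^{-1}$ is bounded below by a positive constant, and both it and its gradient are integrable. Therefore
$$
c\le V\le C,\qquad|\nabla V|\le C.\tag{6}
$$
For $f,g\ge0$ and $s\in\{p,q\}$, Hölder's inequality gives $\|f^s-g^s\|_{q/s}\le s\|f+g\|_q^{s-1}\|f-g\|_q$. Using this first with $s=p$, and then with $s=q$ together with (1), we obtain
$$
\|v-V\|\le\delta+\|v^p-h^p\|_{q/p}\le C\delta,\qquad\Big|\int\operatorname{sgn}(\omega_j)V^q\Big|\le C\delta.\tag{7}
$$
Finally, put $K=V^{-p}LV=(h/V)^p$. By (6), $|K-1|\le C|h-V|$, so
$$
\|K-1\|_2\le C\delta.\tag{8}
$$

### Step 3: Obata's identity

Let $w=V^{-2/(n-2)}$, which also satisfies bounds of the form (6). In terms of $w$, the definition of $K$ reads
$$
K=w^2+\tfrac2n\,w\Delta w-|\nabla w|^2.\tag{9}
$$
The traceless Hessian $T=\nabla^2w-\frac1n(\Delta w)\,\mathrm{Id}$ satisfies $\operatorname{div}T=\frac{n-1}n\nabla(\Delta w+nw)$. Differentiating (9) therefore gives
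$$
\nabla K=\tfrac2n\,w\,\nabla(\Delta w+nw)-2\,T\nabla w=\tfrac2{n-1}\,w^n\operatorname{div}(w^{1-n}T).\tag{10}
$$

Write $w=a+b\cdot\omega+\psi$, with $\psi$ orthogonal to the affine functions. The Hessian of an affine function is a multiple of $\mathrm{Id}$, so $|T|^2=T:\nabla^2\psi$. Integrating by parts and expanding $\psi$ in spherical harmonics gives
$$
\int|T|^2=\frac{n-1}n\int(\Delta\psi+n\psi)\Delta\psi\ge\frac13\|\Delta\psi\|_2^2,
\qquad\|\psi\|_2\le\|\nabla\psi\|_2\le\|\Delta\psi\|_2 .
$$
On the other hand, (10) and two integrations by parts give
$$
\int w^{1-n}|T|^2=\frac{n-1}2\int(K-1)\operatorname{div}(w^{-n}\nabla\psi)\le C\delta\,\|\Delta\psi\|_2,
$$
where the last step uses (6) and (8). Since $w^{1-n}\ge c$, we conclude that
$$
\|\psi\|_2+\|\nabla\psi\|_2+\|\Delta\psi\|_2\le C\delta.\tag{11}
$$

### Step 4: the affine part

Fix $j$, and let $*$ denote composition with the reflection in $\{\omega_j=0\}$. We have $V^q=w^{-n}$. By the mean value theorem,
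$$
(V^*)^q-V^q=g\,(w-w^*)=g\,(2b_j\omega_j+\psi-\psi^*)
$$
for a function $g$ with $c\le g\le C$. Integrate over $\{\omega_j>0\}$. By (7) and (11), we get $|b_j|\le C\delta$.

Together with (11), this gives $\|\nabla w\|_2+\|\Delta w\|_2\le C\delta$. By (9) and (6),
$$
|w-1|\le|w^2-1|\le|K-1|+C|\Delta w|+C|\nabla w|,
$$
so $\|w-1\|\le C\delta$ by (8). Using (6) and (7) once more,
$$
\|v-1\|\le\|v-V\|+C\|w-1\|\le C\delta .
$$
This proves (2) with a computable constant. $\blacksquare$
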